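# The Threshold for Linear-Time Broadcast in Radio Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study randomized broadcast in unknown radio networks with $n$ vertices and diameter $D$, without collision detection and with spontaneous transmissions. The best known time bounds were $\Omega(D+\log^2 n)$ and $O(D\log n/\log D+\operatorname{polylog} n)$. We improve both, and show that the threshold for broadcast in $O(D)$ time is $\log D=\Theta(\sqrt{\log n})$. In particular, time $O(D+\operatorname{polylog} n)$ is impossible. For breadth-first search we prove a stronger lower bound of $\Omega(D\sqrt{\log n}/\log D)$. Above the threshold, our algorithm broadcasts in optimal time while each device is awake for only $2^{O(\sqrt{\log n})}$ rounds.

## 1. Introduction

**Model.** A radio network is a connected undirected graph with $n$ vertices and diameter $D$. In each synchronous round, a vertex transmits, listens or sleeps. A listener receives a message if exactly one of its neighbors transmits. Otherwise it hears silence.

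Vertices know $n$, $D$ and their own identifiers, but not their neighbors. All start at time zero and may transmit *spontaneously*, that is, before receiving anything. The *energy* of an algorithm is the maximum number of rounds in which any one vertex is awake. In *broadcast*, every vertex must learn the message of a source $s$. In *BFS*, every vertex must learn its distance from $s$.

**Previous results.** Chang, Dani, Hayes and Pettie [4] state the basic problem as follows: "Since $\Omega(D)$ is an obvious lower bound, the question is which log-factors are necessary."

- Without spontaneous transmissions, broadcast takes $\Theta(D\log(n/D)+\log^2 n)$ rounds [1, 2, 6, 14, 15].
- With them, Haeupler and Wajc [13] beat this bound. Czumaj and Davies [5] then obtained $O(D\log n/\log D+\operatorname{polylog} n)$ and suggested that this might be tight. Davies [8] replaced $n$ in the first term by the independence number.
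- The best lower bound with spontaneous transmissions remained $\Omega(D+\log^2 n)$ [1]. I know of no better one for BFS, whose best upper bound is $O(D\log n\log\log n+\operatorname{polylog} n)$ [10].
- With collision detection, broadcast takes $O(D+\log^6 n)$ rounds [11].
- Chang et al. [3] asked whether time and energy can be minimized together. The algorithm of [4] has energy and time overhead $2^{O(\sqrt{\log n\log\log n})}$. Dani and Hayes [7] improved this to $\operatorname{polylog} n$ energy and $D\operatorname{polylog} n$ time.

**New results.** Logarithms are base 2, $n$ is sufficiently large, and
$$\Lambda=\frac{\log n}{\log^2 D}.$$

**Theorem 1.** *Let $\sqrt{\log n}\le D<n$. An algorithm that succeeds with probability at least $2/3$ on every $n$-vertex network of diameter $D$ needs*

*(a) $\Omega(D(1+\Lambda^{1/4}))$ rounds to broadcast one bit;*

*(b) $\Omega(D(1+\Lambda^{1/2}))$ rounds for BFS.*

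*This holds even with unbounded messages, shared randomness and unlimited energy.*

**Theorem 2.** *There is a constant $C$ such that, for $\log^C n\le E\le D\le n$, broadcast can be solved with high probability in*
$$O\!\left(D+\frac{D\log n}{\log^2E}\right)$$
*rounds with energy $O(E)$. Messages have $O(\log n)$ bits, randomness is private, and $D$ need only be an upper bound on the diameter.*

**Corollary 3.** *For $D\ge\log^C n$, the time complexity of broadcast lies between $\Omega(D(1+\Lambda^{1/4}))$ and $O(D(1+\Lambda))$. It is therefore $O(D)$ if and only if $\log D=\Omega(\sqrt{\log n})$.*

*For all $D$, broadcast is possible in $O(D+2^{\sqrt{\log n}})$ rounds with energy $O(2^{\sqrt{\log n}})$. No algorithm runs in $O(D)+2^{o(\sqrt{\log n})}$ rounds for all $D$.*

*Proof.* For the first paragraph take $E=D$. For the next claim take $E=2^{\sqrt{\log n}}$ and use the diameter bound $\max(D,\lceil E\rceil)$. Finally, if $g=o(\sqrt{\log n})$, then $D=\lceil\max(2^g,\log n)\rceil$ gives $\Lambda\to\infty$, so time $O(D)+2^g$ contradicts Theorem 1. ∎

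Together with [11], Theorem 1 shows that collision detection speeds up randomized broadcast by an unbounded factor even when spontaneous transmissions are allowed. Theorem 2 shows that the bound of [5] is not tight.

Sections 2 and 3 are independent and use separate notation.

## 2. The lower bounds

The starting point is an observation of [4]: a radio algorithm can discover only a few edges of a dense graph. We hide a shortcut, called a *lane*, in a dense graph built on a high-dimensional torus.

By concentration of measure, a transmission across a link of the lane is almost always jammed, unless nearby vertices already have information about the lane. Even then, crossing the link for the first time is slow. For this we use random densities, as in [1, 15]. The lane turns many times, so it must be discovered piece by piece from its ends, much as in pointer-chasing lower bounds for streaming [12].

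Fix integers $b,k\ge1$ with $D\ge800bk$, and put
$$m=4k+1,\qquad a=40bm,\qquad \ell=\lfloor D/(4a)\rfloor,\qquad R=a\ell/4,$$
$$\rho=10a\lceil\ln D\rceil,\qquad d=a\rho,\qquad J=100a^2.$$
Then $\ell\ge1$, and $R=10bm\ell$ is an even integer in $[D/32,D/16]$.

### 2.1 Filters

Let $\Sigma=\mathrm{GF}(2^J)$, with elements written as $J$-bit strings. Choose $j\in\{0,\dots,J-1\}$, $\lambda\in\Sigma\setminus\{0\}$ and $\mu\in\Sigma$ uniformly and independently. They define the *random filter*
$$\{\sigma\in\Sigma:\text{ the first $j$ bits of }\lambda\sigma+\mu\text{ are zero}\}.$$
There are at most $J4^J$ filters. All are nonempty, and $\Sigma$ is one of them.

**Lemma 4.** *For any multiset $X$ of elements of $\Sigma$, the probability that a random filter contains exactly one member of $X$, counted with multiplicity, is at most $8/J$.*

*Proof.* Removing duplicates only increases the probability, so assume $X$ is a set. Given $j$, the count has mean $\nu=|X|2^{-j}$. Its variance is at most $\nu$, since two distinct elements are mapped to a uniform pair of distinct elements.

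The count equals 1 with probability at most $\nu$. If $\nu\ge2$, Chebyshev's inequality also bounds this probability by $4/\nu$. Summing the two geometric series over $j$ gives at most 8. ∎

### 2.2 The network

**Sites and types.** A *site* is a point of $\mathbb Z_{2\ell+1}^d$. Let $|x-y|$ be the $\ell_1$ distance on this torus **divided by $\rho$**. Its maximum value is $a\ell=4R$.

A *type* is a pair $(\sigma,f)$, where $\sigma\in\Sigma$ and $f$ is a filter. Types $(\sigma,f)$ and $(\sigma',f')$ are *compatible* if $\sigma\in f'$ and $\sigma'\in f$.

**Blocks.** For each site $x$ and type $g$, a *block* has a group $V(x,g)$ of vertices, labelled by the triples in
$$\{0,\dots,m\ell\}\times[D^5]\times\Sigma.$$
Two distinct vertices of the block are joined by a *public edge* if their sites are within distance 1 and their types are compatible.

**The lane.** Choose independent uniform sites $z_0,\dots,z_m$. *Piece $i$* is the following walk of $\ell$ steps from $z_{i-1}$ to $z_i$. In each step, every coordinate not yet at its destination moves one unit toward it along the shorter arc. Each step has length at most $d/\rho=a$.

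Number the steps of all the pieces $e=1,\dots,m\ell$. If step $e$ goes from $x$ to $y$, create *link $e$* using fresh randomness:

1. Choose independent random filters $f,f'$. Choose $\sigma\in f'$ and $\sigma'\in f$ uniformly. The types $g=(\sigma,f)$ and $g'=(\sigma',f')$ are compatible.
2. Choose a uniform $c\in[D^5]$ and a new random filter $\hat f$. Let $S\subseteq V(x,g)$ consist of the vertices with labels in $\{e\}\times\{c\}\times\hat f$. Choose $S'\subseteq V(y,g')$ independently in the same way.
3. Add all missing edges between $S$ and $S'$.

Different links are vertex-disjoint.

**The graph $G$.** Take $b$ blocks with independent lanes. The *entry* and *exit* of a block are vertices at sites $z_0$ and $z_m$, with a fixed type and a fixed label beginning with 0. They belong to no link.

Join a new vertex $s$ to the first entry, each exit to the next entry, and the last exit to a new vertex $s^*$. Finally, attach to $s$ two paths, of lengths $\lfloor D/2\rfloor$ and $\lceil D/2\rceil$, and enough leaves to give $n$ vertices.

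Before the leaves are added there are $2^{O(d\log D+J)}$ vertices. So, for an absolute constant $C_0$, the construction is possible whenever
$$\log n\ge C_0(bk\log D)^2.\tag{1}$$
The vertex set and the identifiers do not depend on the random choices.

For $0\le j\le k$, obtain $G_j$ from $G$ by keeping, in each block, only the links of the first $2j$ and last $2j$ pieces. Thus $G_k$ lacks only the middle pieces.

Call $G$ *separated* if, in each block, sites on pieces whose indices differ by at least 2 are at distance at least $R$.

**Lemma 5.**

*(a) $G$ has diameter $D$, and $\operatorname{dist}_G(s,s^*)\le R/2$. If $b=1$, then $G_k$ also has diameter $D$.*

*(b) $G$ is separated with probability at least $1-D^{-3}$. In that case $\operatorname{dist}_{G_k}(s,s^*)\ge bR$.*

*Proof.* (a) Every type is compatible with some type $(\cdot,\Sigma)$, and all such types are mutually compatible. So vertices of a block at sites $x,y$ are joined by a public path of length at most $2+\max(1,\lceil|x-y|\rceil)$.

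Following the lanes therefore reaches every entry, and $s^*$, within $b(4m\ell+4)+1\le R/2$ steps. Every block vertex is within $R/2+4R+2\le8R\le\lfloor D/2\rfloor$ of $s$. The two attached paths then make the diameter exactly $D$. If $b=1$, the bound $8R$ holds, also for $s^*$, without using any links.

(b) Two sites on the pieces in question are independent and uniform, so their expected distance is at least $2R$. By Hoeffding's inequality, their distance is less than $R$ with probability at most $e^{-d/8}\le D^{-5}$. There are at most $D^2$ such pairs.

In a separated block of $G_k$, consider the distance from a site to the first $2k$ pieces, truncated at $R$. It changes by at most 1 on public edges and is constant on every remaining link. It is 0 at the entry and $R$ at the exit. ∎

### 2.3 When a link matters

Let $Q$ be a set of transmitters, and consider a link with the notation above. Put $u=|Q\cap S|$. Let $p$ count the members of $Q$ in the block whose sites are within distance 1 of $y$ and whose types are compatible with $g'$.

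The link is *active toward $S'$* if
$$(p=1\text{ and }u\ge1)\qquad\text{or}\qquad(p=0\text{ and }u=1).$$
The first case accounts for information conveyed by destroying a reception. Activity toward $S$ is defined symmetrically. The link is *active* if it is active in either direction.

**Lemma 6.** *Fix $Q$.*

*(a) Deleting any collection of inactive links does not change what any listener hears.*

*(b) Conditioned on all the sites $z_i$, a given link is active with probability at most $32/J$.*

*(c) Over its own choices and the two endpoints of its piece, a given link is active with probability at most $4D^{-5}$.*

*Proof.* (a) Since links are vertex-disjoint, it suffices to consider one. If $|x-y|\le1$, it adds no edges. Otherwise a listener in $S'$ has $p+u$ transmitting neighbors with the link and $p$ without it. Inactivity means that $u=0$, or $p\ge2$, or $p=0$ and $u\ge2$. In each case the listener hears the same thing. The same holds for $S$.

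(b) Activity toward $S'$ requires $p=1$ or $u=1$. The filter $f'$ is independent of $\sigma'$. Given $\sigma'$, the number $p$ counts the members of a fixed multiset that lie in $f'$. Given $g$ and $c$, the number $u$ counts the members of a fixed set that lie in $\hat f$. Apply Lemma 4 twice in each direction.

(c) Condition on $g,g'$. Let $A$ be the set of sites $w$ with $|Q\cap V(w,g)|\ge2$. By the choice of $c$, the event that $x\notin A$ and $u\ge1$ has probability at most $D^{-5}$. If $y$ is within distance 1 of $A$, then $p\ge2$. It therefore suffices to prove, for nonempty $A$, that
$$\Pr[\varphi(y)-\varphi(x)>1]\le D^{-5},\qquad\text{where }\varphi(w)=\min_{w'\in A}|w-w'|.$$

The coordinate pairs $(x_i,y_i)$ are independent. In each pair, $x_i$ is uniform and independent of $y_i-x_i$, which is symmetrically distributed on $\{-1,0,1\}$. Hence swapping $x_i$ and $y_i$ on a uniformly random set of coordinates preserves the law of $(x,y)$.

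Fix $(x,y)$, and view $\varphi(y)-\varphi(x)$ after the swaps as a function of the $d$ swap bits. Complementing all the bits negates it, so its mean is zero. Changing one bit changes it by at most $2/\rho$. By McDiarmid's inequality, it exceeds 1 with probability at most $e^{-\rho^2/(2d)}\le D^{-5}$. ∎

### 2.4 The middle pieces stay hidden

A deterministic algorithm maps each vertex's identifier, input and history to its next action. We extend this map arbitrarily to all histories, so that it can run on any graph with our vertex set.

**Proposition 7.** *Fix a deterministic algorithm and its inputs. With probability at least $0.95$, the graph $G$ is separated and every vertex has the same history on $G$ and on $G_k$ through round $kR/2$.*

*Proof.* Call the execution on $G$ *real*. Activity refers to this execution unless stated otherwise. Divide time into $k$ phases of $R/2$ rounds. For phase $j\in\{0,\dots,k-1\}$, which follows round $t_0=jR/2$, make these definitions.

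- The *reference* execution is the execution on $G_j$.
- In each block, the first $2j+1$ and last $2j+1$ pieces are *outer*. The next piece from each end is a *barrier*. The other pieces are *inner*. The inner pieces are exactly those missing from $G_{j+1}$.
- The *height* of a site in a block is its distance to the outer pieces of that block. A vertex has the height of its site. Vertices outside the blocks have height 0.
- For a link $e$, let $h^-(e)\le h^+(e)$ be the heights of its two sites. They differ by at most $a$.

Define a frontier by $\Phi(t_0)=0$ and
$$\Phi(t)=\max\Big(\{\Phi(t-1)+1\}\cup\{h^+(e):e\text{ is a barrier link active in round }t\}\Big).$$
A barrier link $e$ is *critical* in round $t$ if
$$h^-(e)\le\Phi(t-1)+1<h^+(e).$$
It is *lucky* if the first round in which it is ever active belongs to this phase and it is critical in that round.

We need two events for each phase.

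**Event $B_j$: no barrier or inner link is active for any transmitter set that the reference execution uses during the phase.**

These links, and the endpoints of their pieces, are independent of $G_j$. Lemma 6(c) gives
$$\sum_j\Pr[\neg B_j]\le k\cdot bm\ell\cdot(R/2)\cdot4D^{-5}\le4D^{-2}.$$

**Event $C_j$: fewer than $\ell/8$ links are lucky.**

Fix a barrier link $e$. Condition on all sites and on the choices for all other links. This fixes the execution on $G-e$. It also fixes the frontier $\widetilde\Phi$ defined from that execution using the other barrier links. Since $\widetilde\Phi$ grows by at least 1 per round, there are at most $a$ rounds in which $e$ is critical with respect to $\widetilde\Phi$.

By Lemma 6(a), the executions on $G$ and $G-e$ have the same transmitters up to and including the first round in which $e$ is active. Their frontiers agree before that round. So $e$ can be lucky only if it is active for one of at most $a$ fixed transmitter sets. By Lemma 6(b), this has probability at most $32a/J$.

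There are $2b\ell$ barrier links, and $bk\le a/160$. Markov's inequality gives
$$\sum_j\Pr[\neg C_j]\le512abk/J\le0.032.$$

Thus, with probability at least $0.95$, the graph is separated and all events $B_j,C_j$ hold. Assume this from now on.

**Induction.** We show by induction on $j$ that no link missing from $G_j$ is active through round $jR/2$. The case $j=k$ proves the proposition, by Lemma 6(a). The case $j=0$ is vacuous.

Suppose the statement holds for $j<k$. Then the real and reference executions agree through round $t_0$. We prove the following for $t_0\le t\le t_0+R/2$, by induction on $t$:

1. No inner link is active through round $t$.
2. Every vertex of height greater than $\Phi(t)$ has the same history through round $t$ in both executions.
3. $\Phi(t)\le t-t_0+aN(t)$, where $N(t)$ counts the lucky links that have been active by round $t$.

All three hold at $t_0$. Suppose they hold at $t-1$. Vertices of height greater than $\Phi(t-1)$ then act identically in round $t$ of the two executions. The activity of a link depends only on transmitters at sites within distance 1 of its own sites. So $B_j$ implies that
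$$\text{every non-outer link }e\text{ active in round }t\text{ has }h^-(e)\le\Phi(t-1)+1.\tag{2}$$

*Statement 1.* By statement 3 at time $t-1$ and $C_j$,
$$\Phi(t-1)+1<R/2+a\ell/8=R.$$
Inner links have $h^-\ge R$ by separation. By (2), they are inactive.

*Statement 2.* Let $v$ have height greater than $\Phi(t)$. Its height is positive, so it is incident only to public edges and at most one non-outer link. That link is absent from $G_j$. It is also inactive, by statement 1 or by the definition of $\Phi(t)$. In both executions, $v$ therefore hears what it would hear through public edges alone. Its public neighbors have height greater than $\Phi(t-1)$, so they act identically.

*Statement 3.* Suppose $\Phi(t)>\Phi(t-1)+1$. Then $\Phi(t)=h^+(e)$ for some active barrier link $e$, and $e$ is critical by (2). It was not active earlier in the phase, since $h^+(e)>\Phi(t-1)$. It was not active before the phase, by the induction on $j$. So $e$ is lucky and is newly counted in $N(t)$. Also, (2) gives $\Phi(t)\le\Phi(t-1)+1+a$.

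Statement 1 at the end of the phase completes the induction on $j$. ∎

### 2.5 Proof of Theorem 1

Let $c_0>0$ be a sufficiently small constant. Since $D\ge\sqrt{\log n}$, both (1) and $D\ge800bk$ hold whenever $bk\le c_0\sqrt\Lambda$. If $c_0\sqrt\Lambda<1$, the theorem is the trivial $\Omega(D)$ bound, so assume otherwise.

We show that $kR/2\ge kD/64$ rounds do not suffice. By averaging over the algorithm's random bits, it is enough to give an input distribution on which every deterministic algorithm errs with probability greater than $1/3$.

(a) Take $b=k=\lfloor(c_0\sqrt\Lambda)^{1/2}\rfloor$. The input is $G$, with a uniform bit at $s$. With probability at least $0.9$, the conclusion of Proposition 7 holds for both values of the bit. Then $s^*$ is at distance at least $kR$ from $s$ in $G_k$, so its history does not depend on the bit. The error probability is at least $0.45$.

(b) Take $b=1$ and $k=\lfloor c_0\sqrt\Lambda\rfloor$. The input is $G$ or $G_k$, with equal probability. Both have diameter $D$. With probability at least $0.95$, the vertex $s^*$ gives the same answer on both, although its distance from $s$ is at most $R/2$ in one and at least $R$ in the other. The error probability is at least $0.475$. ∎

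## 3. The algorithm

As in [5, 13], we route the message through random-shift clusterings [17] at many scales. Choosing a good scale saves one factor of $\log E$.

The new ingredient is a schedule that runs $E^{\Omega(1)}$ clusterings *simultaneously with constant slowdown*. It lets us use clusters that contain unusually large balls, even though such clusters are rare. This saves a second factor of $\log E$. Rare padding events of this kind also underlie Ramsey partitions [16].

Below, $\tilde O$ hides powers of $\log n$, and "w.h.p." means with probability $1-n^{-c}$ for any desired constant $c$. Vertices choose random $O(\log n)$-bit identifiers, which are distinct w.h.p.

We use one known primitive, *local broadcast* ([2]; see [4, Lemma 2.4]). Given disjoint sets of senders and receivers, it takes $O(\log^2n)$ rounds, and w.h.p. every receiver with a sending neighbor receives a message from one such neighbor. Other vertices sleep.

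A receiver can also test whether it has at least two sending neighbors. For this, perform one local broadcast for each bit position and bit value of the senders' identifiers.

### 3.1 Potentials

For an integer $r\ge1$, let the vertices draw independent *shifts* $\delta_v\in\{0,1,\dots\}$ with $\Pr[\delta_v\ge j]=e^{-j/r}$. The resulting *potential of scale $r$* is
$$\psi(x)=\max_v\big(\delta_v-\operatorname{dist}(x,v)\big).$$
We call $\psi(x)$ the *level* of $x$. Adjacent vertices have levels differing by at most 1. Fix an integer $B=\Theta(\log n)$ such that w.h.p. all levels lie in $[0,Br/4]$.

An *ascent* is a path whose level increases at every step. A vertex $v$ with no higher neighbor has $\psi(v)=\delta_v$. Therefore every maximal ascent from $x$ is a shortest path to a maximizer in the definition of $\psi(x)$. If the maximizer is unique, call it the *center* of $x$.

Define $Z_x(r)=\sum_v e^{-\operatorname{dist}(x,v)/r}$.

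**Lemma 8.** *Fix a vertex $x$.*

*(a) Suppose a set $U$ contributes at least half of the sum $Z_x(r)$, and let $\ell\ge0$ be an integer. With probability at least $e^{-2\ell/r}/22$, all vertices within distance $\ell$ of $x$ have a common center in $U$.*

*(b) For every integer $1\le P\le r$ and every $j$, we have $\Pr[\psi(x)\equiv j\pmod P]\le e/P$.*

*Proof.* (a) Put $Y_v=\delta_v-\operatorname{dist}(x,v)$ and $\theta=\lceil r\ln(2Z_x(r))\rceil$. By a union bound, all $Y_v$ are less than $\theta$ with probability at least $1/2$.

For $c\in U$, consider the event that $Y_c\ge\theta+2\ell$ and $Y_v<\theta$ for all $v\ne c$. This event makes $c$ the center of every vertex within distance $\ell$ of $x$. The events are disjoint, and their total probability is at least
$$\frac12\cdot\frac{Z_x(r)}2\cdot e^{-(\theta+2\ell)/r}\ge\frac{e^{-2\ell/r}}{8e}.$$

(b) Increase by 1 the shift of the first maximizer for $x$, in some fixed order. This increases $\psi(x)$ by 1 and multiplies the probability of the shift vector by $e^{-1/r}$. The map is injective, because the changed vertex becomes the unique maximizer. Iterating shows that each of the $P$ residues has at least $1/e$ times the probability of residue $j$. ∎

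### 3.2 Preprocessing

The next two lemmas adapt known techniques: multiscale wake-up [4, 7] and gathering spanning trees [9, 11]. We prove the versions we need.

**Lemma 9.** *For $r\le n$, a potential of scale $r$ can be computed w.h.p. in $\tilde O(r)$ rounds with $\tilde O(1)$ energy.*

*Proof.* A *library* of scale $w$ consists of $\Theta(\log n)$ independent potentials of that scale. By Lemma 8(a), w.h.p. every ball of radius $2w$ has a common center in one of them.

A library supports an *alarm* from a set $A$. Separately for each potential, flag $A$ and sweep the levels upward and then downward. At each level, flagged vertices pass the flag to the next level by local broadcast. This takes $\tilde O(w)$ time and $\tilde O(1)$ energy. No vertex farther than $Bw/2$ from $A$ is flagged. If all vertices within $Bw/2$ of $A$ participate, then all vertices within $2w$ of $A$ are flagged in some potential.

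Let $i$ be least with $B^i\ge r$, and assume we have libraries of scales $1,B,\dots,B^{i-1}$. We settle the levels of the new potential from high to low. To settle level $j$, the vertices of level $j+1$ perform a local broadcast. An unsettled vertex takes level $j$ if it hears a message or its shift is $j$. It remains to decide who is awake.

Cover the range of levels by $O(B)$ intervals of length $B^i$. Split each recursively into $B$ equal parts, down to length 1. On reaching an interval $I=[j,j+w)$, its *seeds* are the vertices of level $j+w$ and the unsettled vertices with shifts in $I$. Each vertex knows whether it is a seed. We have:

- Every seed has its level in $[j,j+w]$.
- Every vertex with level in $[j,j+w]$ is within $w$ of a seed, as one sees by following an ascent.

All vertices are *on duty* for intervals of length $B^i$. For a shorter interval $I$ of length $w$, the vertices on duty for its parent run a scale-$w$ alarm from the seeds of $I$. The flagged vertices are on duty for $I$. Only vertices on duty for $\{j\}$ take part in settling level $j$.

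Inductively, all vertices within $2w$ of the seeds of $I$ are on duty for $I$. Indeed, by the two facts above, a vertex within $Bw/2$ of these seeds is within $Bw/2+Bw\le2Bw$ of the parent's seeds, so it participates in the alarm. In particular, vertices of levels $j$ and $j+1$ are on duty for $\{j\}$. The computation is therefore correct.

Below the top length, a vertex on duty for $I$ has its level within $Bw/2$ of $[j,j+w]$. So each vertex is on duty for $O(B)$ intervals of each length, and uses $\tilde O(1)$ energy. Each length contributes $\tilde O(r)$ time. The libraries themselves are built by this procedure, in increasing order of scale. ∎

**Lemma 10.** *Given a potential of scale $r\le n$, one can compute the following w.h.p. in $\tilde O(r)$ rounds with $\tilde O(1)$ energy.*

- *Every vertex with a higher neighbor chooses one as its parent.*
- *Every vertex gets an integer rank in $[0,\log n]$, and a parent's rank is at least its child's.*
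- *Call a parent edge* fast *if its endpoints have equal ranks. The fast edges of any one rank between two consecutive levels form an induced matching in the bipartite graph between those levels. Both endpoints of a fast edge know that it is fast.*

*Proof.* Give rank 0 to level 0, and process consecutive pairs of levels upward. Only the current two levels are awake. Within a pair, process the ranks $i$ of the lower level from high to low. Let $U$ always denote the lower vertices of rank $i$ that still have no parent.

*Step 1.* Already ranked upper vertices announce themselves by local broadcast. Their ranks exceed $i$. Members of $U$ that hear one adopt it as parent.

*Step 2.* Call an unranked upper vertex *eligible* if it has at least two neighbors in $U$. For $j=\lceil\log n\rceil,\dots,0$, repeat the following trial $\Theta(\log n)$ times.

1. Test eligibility. Each eligible vertex becomes a candidate with probability $2^{-j-2}$.
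2. All candidates transmit in one round. Members of $U$ that hear a message become proposers.
3. Candidates with at least two proposing neighbors take rank $i+1$ and announce themselves by local broadcast. Members of $U$ that hear one adopt it.

A proposer is adjacent to only one candidate. So each newly ranked vertex gets at least two children of rank $i$.

We claim that w.h.p., at the start of stage $j$, every $u\in U$ has at most $2^j$ eligible neighbors. This holds initially, and the eligible set only shrinks. Suppose that $u$ has more than $2^{j-1}$ eligible neighbors in a trial of stage $j$. For each such neighbor $w$, fix another neighbor $u_w\in U$ of $w$. With probability at least $2^{-j-3}$, the vertex $w$ is the only candidate adjacent to $u$ or $u_w$. These events are disjoint, so $u$ gets a parent with probability at least $1/16$. The claim follows by induction. The same argument shows that no eligible vertex remains after stage 0.

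*Step 3.* Unranked upper vertices announce themselves. Each remaining member of $U$ that hears one adopts it and reports its choice by local broadcast. The chosen vertices take rank $i$. Each has exactly one neighbor among these remaining members. It therefore hears the report, and the new edges form an induced matching.

After all ranks are processed, unranked upper vertices take rank 0. Only Step 3 creates fast edges. By induction, a vertex of rank $i$ has at least $2^i$ descendants, counting itself, so $i\le\log n$. Each pair of levels takes $\tilde O(1)$ rounds. ∎

We call a potential together with these parents and ranks a *forest*.

### 3.3 Running many forests at once

Suppose we have forests $f=1,\dots,F$, with potentials $\psi_f$. Put $W=3\lceil\log n\rceil$. Let the *period* $P$ exceed both $W+2$ and the duration of a local broadcast.

Group rounds into *steps* of five rounds. A vertex counts as informed during a step if it knew the message when the step began.

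The first round of each step is used for slow progress. Once per period of $P$ steps, these rounds carry a local broadcast from the informed vertices to the others. W.h.p., the message crosses any edge within $2P$ steps of reaching one endpoint.

Of the other four rounds, two serve the upward direction $\varepsilon=+1$ and two serve the downward direction $\varepsilon=-1$. Fix a direction and orient all fast edges in that direction. In step $t$, say that:

- $v$ is *due* for $f$ if it is the tail of a fast edge of $f$ and
$$t\equiv\varepsilon\psi_f(v)+3\operatorname{rank}_f(v)\pmod P;$$
- $f$ is *near* $v$ if $t-\varepsilon\psi_f(v)$ is congruent modulo $P$ to a number in $[-2,W+2]$.

**Transmission rule.** An informed vertex that is due for $f$ transmits in the first of the two rounds if no forest of smaller index is near it. Otherwise it transmits in the second. The uninformed head of a fast edge listens in both rounds whenever the tail is due. It can compute these steps from its own level and rank.

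Call $u$ *crowded for $f$* if there are at least two forests $f'\ne f$ for which $\psi_{f'}(u)-\psi_f(u)$ is congruent modulo $P$ to a number in $[-W-4,W+4]$. This condition does not depend on time or on which vertices are informed.

**Lemma 11.** *Let $v\to u$ be a fast edge of $f$, in either direction, where $u$ is not crowded for $f$. If $v$ is informed and due for $f$ in step $t$, then $u$ knows the message after that step.*

*Proof.* Assume $u$ is uninformed, so that it listens. Since $v$ is due, $t-\varepsilon\psi_f(u)$ is congruent to a number in $[-1,W-1]$. If a forest $f'$ is near any neighbor of $u$, then $t-\varepsilon\psi_{f'}(u)$ is congruent to a number in $[-3,W+3]$. As $u$ is not crowded, there is at most one such $f'\ne f$.

Let $w\ne v$ be a neighbor of $u$ that transmits in one of the two rounds. Suppose $w$ were due for $f$. Its level differs from that of $v$ by at most 2, so the congruence forces $v$ and $w$ to have equal ranks and equal levels. This contradicts the induced matching property.

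Thus $w$ is due only for $f'$. Since $\operatorname{dist}(v,w)\le2$, both $f$ and $f'$ are near both $v$ and $w$, and no other forest is. Consequently $w$ transmits only in the round that $v$ does not use for $f$. In the other round, $u$ hears $v$ alone. ∎

A path between a vertex and its root has at most $\log n$ non-fast edges. Along a run of fast edges, consecutive tails are due in consecutive steps. So the message waits at most $P$ steps at the start of a run and then moves one edge per step. This proves the following.

**Corollary 12.** *Suppose a path between a vertex and its root in $f$ has length $q$ and contains no vertex crowded for $f$. If the local broadcasts succeed, the message traverses the path, in either direction, within $q+O(P\log n)$ steps.*

### 3.4 Proof of Theorem 2

Let $K$ be the largest power of two not exceeding $E^{1/40}$. Put
$$S=\log K,\qquad L=\lceil D/\log n\rceil,\qquad \gamma=1+\frac{\log n}{S^2},$$
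$$r_0=\lceil L/K^4\rceil,\qquad P=\lceil L/K^5\rceil.$$
Then $S=\Theta(\log E)$ and $L\ge\sqrt D\ge K^{20}$. Choose $C$ large enough that $K$ exceeds every polylogarithmic factor hidden below.

An *epoch* has two parts.

1. Build $K$ forests at each scale $r_0,2r_0,\dots,2^{S-1}r_0$, one after another, with fresh independent randomness. Thus $F=KS$.
2. Run the schedule of Section 3.3 for $\Theta(\gamma L)$ steps, with a sufficiently large constant.

All scales are $O(L/K^3)$. So the first part takes $\tilde O(FL/K^3)=O(L)$ time and $\tilde O(F)$ energy. The second part has $O(\gamma K^5)$ periods, each costing a vertex $O(F+\log^2n)$ energy. An epoch therefore takes $O(\gamma L)$ time and $\tilde O(K^6)$ energy.

**Lemma 13.** *Fix vertices $x,y$ at distance at most $L$. If $x$ is informed before an epoch, then $y$ is informed after it with probability at least $1/2$.*

*Proof.* We choose waypoints $x=x_0,x_1,\dots$ along a shortest path to $y$. They depend only on the graph.

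For every $r$ we have $1\le Z_{x_i}(r)\le n$. By telescoping, one of the $S$ scales $r$ satisfies
$$Z_{x_i}(2r)\le n^{1/S}Z_{x_i}(r).$$
For this scale, set
$$\Delta_i=2r\left(\frac{\ln n}{S}+\ln2\right),\qquad \ell_i=\lfloor rS/8\rfloor.$$
Then $\ell_i\ge r_0$ and $\Delta_i=O(\gamma\ell_i)$. Let $x_{i+1}$ be $\ell_i$ edges farther along the path, or $y$ if fewer edges remain. There are $O(K^4)$ waypoints, and $\sum_i\ell_i=O(L)$.

*Consecutive waypoints share a nearby root.* Vertices farther than $\Delta_i$ from $x_i$ contribute at most
$$e^{-\Delta_i/(2r)}Z_{x_i}(2r)\le Z_{x_i}(r)/2$$
to $Z_{x_i}(r)$. Apply Lemma 8(a) to the ball of radius $\Delta_i$ around $x_i$. In each forest of scale $r$, the vertices $x_i$ and $x_{i+1}$ have a common center in that ball with probability at least $e^{-S/4}/22\ge K^{-1/2}/22$. There are $K$ independent such forests. So, except with probability $O(K^4)e^{-\sqrt K/22}=o(1)$, a suitable forest exists for every $i$.

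*No relevant vertex is crowded.* Condition on forest $f$. The other potentials are independent, and their scales are at least $P$. By Lemma 8(b), a given vertex is crowded for $f$ with probability $O((FW/P)^2)$.

Take a union bound over every waypoint, every forest $f$, and the $\tilde O(L/K^3)$ vertices on that waypoint's root path in $f$. The probability that any of these vertices is crowded for its forest is at most
$$\tilde O\!\left(K^4\cdot F\cdot\frac{L}{K^3}\cdot\frac{F^2}{P^2}\right)=\tilde O(K^{14}/L)=o(1).$$

With probability $1-o(1)$, both conclusions hold and all subroutines succeed. By Corollary 12, the message then goes from $x_i$ up to a common root and down to $x_{i+1}$ within
$$2\Delta_i+\ell_i+O(P\log n)=O(\gamma\ell_i)$$
steps. Summing over $i$ gives $O(\gamma L)$. ∎

Run $\Theta(\log n)$ independent epochs. For any vertex, split a shortest path from the source into at most $\lceil\log n\rceil$ segments of length at most $L$. Conditioned on the past, each epoch carries the message across the next segment with probability at least $1/2$. A Chernoff bound and a union bound show that all vertices are informed w.h.p.

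The total time is $O(\gamma L\log n)=O(D+D\log n/\log^2E)$. The total energy is $\tilde O(K^6)=O(E)$ w.h.p. It can be made a worst-case bound by stopping any vertex that reaches its budget. ∎

## 4. What remains open

The threshold for linear time is determined up to a constant factor in $\log D$. Below it, the broadcast overhead lies between $\Lambda^{1/4}$ and $\Lambda$, and I do not determine the exponent. It also remains open whether $O(D)$ time is compatible with polylogarithmic energy, and whether exact BFS can be done in $O(D)$ time above the threshold.
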